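\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Complete families of K3 surfaces]{Complete Families of Smooth Polarized\\ K3 Surfaces with Nine Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of smooth K3 surfaces with a primitive ample
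class of degree $2e$ in characteristic $p\geq 5$ contains a complete subvariety
of dimension $9$ whenever $e$ is prime to $p$ and $e\geq 6000\,p^{18}$.
This dimension is maximal for families of constant height; we do not know
whether it is maximal in general. We deduce that the ninth power of the Hodge
class is non-zero in the rational cohomology of the complex moduli space for
every sufficiently large degree.
\end{abstract}

\maketitle

\section{Introduction}

A polarized K3 surface of degree $2e$ is a pair $(X,h)$ consisting of a smooth
K3 surface $X$ and a primitive ample class $h$ with $h^2=2e$. Such pairs have a
moduli space $\F_e$ of dimension $19$. It is not complete, for two reasons.
The surface can degenerate, and it can acquire a class of square $-2$
orthogonal to $h$, in which case $h$ ceases to be ample. The first phenomenon
accounts for a boundary of dimension $1$ in the Baily-Borel compactification
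and is easily avoided. The second takes place along a divisor.

It is therefore not clear how many moduli a complete family of polarized K3
surfaces can have. Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS}
proved that over $\CC$ all complete families of degree $2$ are isotrivial, and
found a complete curve in $\F_{14}$. Debarre and Macr\`\i\ \cite{D-M} showed
that $\F_e$ contains a complete curve for every $e\geq 62$. In the other
direction, van der Geer and Katsura \cite{vdG-K2} proved that the Hodge class
$\lambda$ satisfies $\lambda^{18}=0$, which bounds the dimension of a complete
subvariety by $17$. This bound is attained if one allows surfaces with rational
double points.

In this paper we construct complete families of smooth surfaces with nine
moduli.

\begin{theorem}\label{Thm1}
Let $p\geq 5$ be a prime and let $e$ be a positive integer prime to $p$.
\begin{enumerate}
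\item[\rm (i)] If $e\geq 6000\,p^{18}$, then $\F_e\otimes\overline{\FF}_p$
contains a complete subvariety of dimension $9$.
\item[\rm (ii)] If $D$ is a positive integer and $e\geq 25000\,(D+1)^2p^{18}$,
then this subvariety can be chosen such that none of its surfaces contains a
curve of degree at most $D$. For $D\geq 2$ the polarization is then very ample
on every surface of the family.
\end{enumerate}
\end{theorem}

The surfaces in these families are supersingular, and $9$ is the largest
possible dimension of a complete family on which the height of the formal
Brauer group is constant. We have not been able to determine the largest
dimension without this condition. So Theorem \ref{Thm1} gives only a lower
bound for the general problem.

The proof uses the period space of supersingular K3 surfaces, which is
projective of dimension $9$. That this space carries a smooth projective family
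with \emph{some} polarization is a direct consequence of the Torelli theorem of
Ogus \cite{Ogus2}, which builds on work of Rudakov and Shafarevich \cite{R-S},
and we claim no novelty for that. Our contribution is to obtain every degree
prime to $p$ beyond a bound that is polynomial in $p$. For this we average over
all polarizations of a given degree by means of Siegel's formula, in the way
that Conway and Thompson found unimodular lattices without short vectors
\cite[Ch.\ II, \S 9]{M-H}.

The polynomial bound allows us to find a suitable prime for every large degree.
This leads to a result in characteristic zero.

\begin{theorem}\label{Thm2}
The class $\lambda^9$ is non-zero in $H^{18}(\F_e(\CC),\QQ)$, and hence in the
rational Chow ring of $\F_e\otimes\CC$, for every $e\geq 10^{41}$ and for every
$e\geq 10^{17}$ that is prime to $5$.
\end{theorem}

By contrast, for $e=1$ the class $\lambda$ itself vanishes, by the argument
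of \cite{BKPS}. The idea of detecting tautological classes with complete
subvarieties in positive characteristic is taken from \cite{vdG} and
\cite{vdG-K2}. We also give an application to symplectic mapping class groups
of K3 surfaces.

\tableofcontents

\section{The moduli space $\F_e$}\label{moduli}

By a family of polarized K3 surfaces of degree $2e$ over a scheme $S$ we mean a
smooth proper algebraic space $\pi:\mathcal X\to S$ with a section $h$ of
${\rm Pic}_{\mathcal X/S}$ such that every geometric fibre is a polarized K3
surface of degree $2e$. These families form a separated Deligne-Mumford stack
$\F_e$ of finite type over $\ZZ$, which is smooth of relative dimension $19$
over $\ZZ[1/2e]$. For a prime $p$ not dividing $2e$, level structures give a
finite \'etale cover of $\F_e\otimes\ZZ_p$ by an algebraic space. We refer to
\cite{Rizov} for these facts. The stack $\F_e\otimes\CC$ is connected.
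Subvarieties of $\F_e$ are understood to be subvarieties of its coarse moduli
space.

We write $\lambda$ for the first Chern class of the Hodge bundle
$\pi_*\Omega^2_{\mathcal X/S}$. For $p\geq 5$ and $e$ prime to $p$ this bundle
is ample on $\F_e\otimes\FF_p$, see \cite[Section 5]{Maulik} and \cite{MP}.
So if $B$ is a complete variety of dimension $n$ and $B\to\F_e\otimes\FF_p$ is
a morphism with finite fibres, then
$$
\deg(\lambda^n|_B)>0\, . \eqno(1)
$$

From now on $p\geq 5$ is a prime, $k=\overline{\FF}_p$, and $e$ is a positive
integer prime to $p$.

\section{Periods of supersingular K3 surfaces}

There is an even lattice $N$ of signature $(1,21)$ with
$$
N^{\vee}/N\cong(\ZZ/p\ZZ)^{20}\, ,
$$
and it is unique up to isometry, see \cite[Section 1]{R-S}. It is the Picard
lattice of a supersingular K3 surface of Artin invariant $10$. A marking of a
K3 surface $X$ in characteristic $p$ is an isometric embedding
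$N\to{\rm Pic}(X)$.

We recall the results of Ogus \cite{Ogus1,Ogus2} on marked surfaces; an
exposition is given in \cite{Liedtke}. The $\FF_p$-vector space
$N_0=pN^{\vee}/pN$ has dimension $20$, and the form on $N$ divided by $p$
induces a non-degenerate form on it. Let $\varphi$ be the map on
$N_0\otimes k$ given by Frobenius on $k$. A subspace $K\subset N_0\otimes k$ is
called characteristic if it is totally isotropic of dimension $10$ and
$K+\varphi(K)$ has dimension $11$. The characteristic subspaces are
parametrized by a smooth projective scheme of pure dimension $9$. We fix a
connected component $\M$ of this scheme over $k$.

For a point $s$ of $\M$, with corresponding subspace $K_s$, we put
$$
N(s)=\{x\in N^{\vee} : \text{the image of $px$ in $N_0$ lies in $K_s$}\}\, .
$$
This is an even lattice with $N\subset N(s)\subset N^{\vee}$. If $s$ is a
specialization of $t$, then $N(t)\subset N(s)$. A marked K3 surface $X$ has a
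period, which is a characteristic subspace, and if this period is $s$ then the
marking identifies ${\rm Pic}(X)$ with $N(s)$. We also put
$$
V_s=\{x\in N\otimes\RR : x^2>0,\ x\cdot\delta\neq 0
\text{ for all $\delta\in N(s)$ with $\delta^2=-2$}\}\, .
$$
The ample cone of $X$ is a connected component of $V_s$.

\begin{definition}
A system of chambers on $\M$ is a choice of a connected component $\alpha(s)$
of $V_s$ for every point $s$ of the scheme $\M$, such that
$\alpha(s)\subset\alpha(t)$ whenever $s$ is a specialization of $t$.
\end{definition}

Ogus shows that the moduli space of marked K3 surfaces is isomorphic to the
space of periods provided with such chambers. We need the following
consequence.

\begin{theorem}[Ogus, {\cite[Thm.\ III$'$]{Ogus2}}]\label{Torelli}
For every system of chambers $\alpha$ on $\M$ there is a smooth proper
algebraic space $\mathcal X\to\M$ with a homomorphism
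$N\to{\rm Pic}_{\mathcal X/\M}(\M)$, such that the geometric fibre over any
point $s$ is a marked K3 surface with period $s$ and ample cone $\alpha(s)$.
\end{theorem}

\section{Polarized families over the period space}

\begin{definition}
A vector $h\in N$ with $h^2>0$ is called admissible if there is no
$\delta\in N^{\vee}$ with $\delta^2=-2$ and $\delta\cdot h=0$.
\end{definition}

The condition is imposed on the dual lattice, because $N^{\vee}$ contains the
Picard lattices of all marked surfaces.

\begin{proposition}\label{family}
Let $h\in N$ be a primitive admissible vector with $h^2=2e$. Then there is a
family of polarized K3 surfaces $(\mathcal X,h)$ of degree $2e$ over $\M$ with
${\rm Pic}(\mathcal X_s)=N(s)$ for all $s\in\M(k)$. The morphism
$\M\to\F_e\otimes k$ has finite fibres, and its image is a complete subvariety
of dimension $9$.
\end{proposition}

\begin{proof}
Since $N(s)\subset N^{\vee}$, the vector $h$ lies in $V_s$ for every point $s$.
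Let $\alpha(s)$ be the component of $V_s$ that contains $h$. If $s$ is a
specialization of $t$, then $V_s\subset V_t$, and therefore
$\alpha(s)\subset\alpha(t)$. So $\alpha$ is a system of chambers, and Theorem
\ref{Torelli} gives a family $\mathcal X\to\M$ on whose fibres $h$ is ample.

Suppose that $h=\ell x$ with $\ell$ a prime and $x\in N(s)$. If $\ell\neq p$,
then $x\in N$ because $N(s)/N$ is a $p$-group, and this contradicts the
primitivity of $h$ in $N$. If $\ell=p$, then $p$ divides $h^2=2e$, which we
excluded. Hence $h$ is primitive on every fibre, and we obtain a morphism
$\M\to\F_e\otimes k$.

Now fix a polarized K3 surface $(X,h_X)$ over $k$. An isomorphism
$(\mathcal X_s,h)\cong(X,h_X)$ yields a marking $\iota:N\to{\rm Pic}(X)$ with
$\iota(h)=h_X$, and $s$ is the period of $(X,\iota)$. The map $\iota$ is
determined by its restriction $h^{\perp}\to h_X^{\perp}$. Both of these
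lattices are negative definite, so there are only finitely many such $\iota$.
Thus the fibres are finite. The image is complete because $\M$ is projective
and $\F_e$ is separated.
\end{proof}

\section{The polarizations of given degree}

We must now find an admissible vector with prescribed square. We start with an
arbitrary primitive vector of that square.

\begin{lemma}
The lattice $N$ contains a primitive vector $h_0$ with $h_0^2=2e$.
\end{lemma}

\begin{proof}
For a prime $\ell\neq p$ the lattice $N\otimes\ZZ_{\ell}$ is even and
unimodular of rank $22$. It thus contains a hyperbolic plane, and this
represents $2e$ primitively. The lattice $N\otimes\ZZ_p$ has a unimodular
summand of rank $2$, which represents every $p$-adic unit and in particular
$2e$. There is no obstruction over $\RR$. Hence $2e$ is represented primitively
by a lattice in the genus of $N$, see \cite[Ch.\ 9]{Cassels}. Such a lattice is
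isometric to $N$.
\end{proof}

We fix $h_0$ and set
$$
V=h_0^{\perp}\subset N\otimes\QQ, \qquad L=N^{\vee}\cap V\, .
$$
We provide $V$ with the positive definite quadratic form $q(y)=-p\,y^2/2$,
whose bilinear form is $b(y,z)=-p\,y\cdot z$. Since $pN^{\vee}\subset N$, we
have $p\,x\cdot x'\in\ZZ$ for all $x,x'\in N^{\vee}$. As $N$ is even and $p$ is
odd, it follows that $q$ takes integral values on $L$. We write $L_{\ell}$ for
$L\otimes\ZZ_{\ell}$.

\begin{lemma}\label{lattice}
The lattice $(L,b)$ has rank $21$ and determinant $2ep$. For every prime $\ell$
the lattice $L_{\ell}$ has an orthogonal summand $\ZZ_{\ell}^{18}$ on which $q$
is given by $u_1v_1+\cdots+u_9v_9$.
\end{lemma}

\begin{proof}
Since $h_0$ is primitive in $N$, the map $x\mapsto x\cdot h_0$ gives an exact
sequence
$$
0\to L\to N^{\vee}\to\ZZ\to 0\, . \eqno(2)
$$
The orthogonal projection of $N^{\vee}$ to $\QQ h_0$ is therefore generated by
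$h_0/2e$, which has square $1/2e$. The determinant of $N^{\vee}$ has absolute
value $p^{-20}$, so that of $L$ for the original form has absolute value
$2e\,p^{-20}$. Multiplying the form by $-p$ gives the determinant $2ep$.

The discriminant group of $(L_{\ell},b)$ is cyclic for every $\ell$. For
$\ell=p$ this follows from the value of the determinant. For $\ell\neq p$ it
holds because, up to scaling by a unit, $L_{\ell}$ is the orthogonal complement
of a primitive vector in a unimodular lattice. Hence $L_{\ell}$ has an even
unimodular orthogonal summand of rank at least $20$. A non-degenerate quadratic
space of dimension at least $20$ over $\FF_{\ell}$ has Witt index at least $9$,
and by Hensel's lemma nine hyperbolic planes split off over $\ZZ_{\ell}$.
\end{proof}

Let $G={\rm SO}(V)$ act on $N\otimes\QQ$ by fixing $h_0$, and let $\Af$ be the
ring of finite adeles. For $g\in G(\Af)$ we have the lattice
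$$
gN=(N\otimes\QQ)\cap g(N\otimes\hat{\ZZ})\, .
$$
It lies in the genus of $N$, hence is isometric to $N$, and it contains $h_0$
as a primitive vector. Its dual is $gN^{\vee}$. In this way each $g$ determines
a primitive vector of square $2e$ in $N$, up to isometries of $N$.

\section{The mean number of classes of given square and degree}

Let $a$ and $d$ be integers such that
$$
m(a,d)=\frac{d^2}{4e}-a
$$
is positive. For $g\in G(\Af)$ we put
$$
r_{a,d}(g)=\#\{x\in gN^{\vee} : x^2=2a,\ x\cdot h_0=d\}\, .
$$
This is a locally constant function on the compact space
$G(\QQ)\backslash G(\Af)$. We denote by $\overline r_{a,d}$ its mean for the
invariant measure of total mass $1$.

We use Siegel's formula in the form given by Weil \cite{Weil}, which applies to
cosets of a lattice. In our situation it says that for $y_0\in V$ and
$t\in\QQ_{>0}$ the mean of
$$
\#\{y\in V\cap g(y_0+L\otimes\hat{\ZZ}) : q(y)=t\}
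$$
equals $\beta_{\infty}\prod_{\ell}\beta_{\ell}$, where
$$
\beta_{\infty}=\frac{(2\pi)^{21/2}\,t^{19/2}}{\Gamma(21/2)\sqrt{\det(L,b)}}
\eqno(3)
$$
and
$$
\beta_{\ell}=\lim_{\nu\to\infty}\ell^{\nu}\,
{\rm vol}\{y\in y_0+L_{\ell} : q(y)-t\in\ell^{\nu}\ZZ_{\ell}\}\, . \eqno(4)
$$
Here the Haar measure is normalized by ${\rm vol}(L_{\ell})=1$.

\begin{proposition}\label{mean}
We have
$$
\overline r_{a,d}\leq 151\,\frac{p^9}{\sqrt e}\; m(a,d)^{19/2}\, .
$$
\end{proposition}

\begin{proof}
By (2) there is an $x_0\in N^{\vee}$ with $x_0\cdot h_0=d$. Let $y_0$ be its
projection to $V$. Writing $x=(d/2e)h_0+y$, we see that $r_{a,d}(g)$ is the
number of $y\in V\cap g(y_0+L\otimes\hat{\ZZ})$ with $q(y)=t$, where
$t=p\,m(a,d)$. So (3) and Lemma \ref{lattice} give
$$
\beta_{\infty}=\frac{(2\pi)^{21/2}}{\sqrt 2\;\Gamma(21/2)}\cdot
\frac{p^9}{\sqrt e}\; m(a,d)^{19/2}\, .
$$
The first factor is $149.98\ldots$.

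To estimate $\beta_{\ell}$ we write $L_{\ell}=\ZZ_{\ell}^{18}\oplus L'$ as in
Lemma \ref{lattice}. For $z\in L$ we have $b(y_0,z)=-p\,x_0\cdot z\in\ZZ$.
Since the first summand is unimodular, the component of $y_0$ in it is
integral. Hence
$$
y_0+L_{\ell}=\ZZ_{\ell}^{18}\times(y_0'+L')
$$
for some $y_0'\in L'\otimes\QQ_{\ell}$. By Fubini's theorem the expression
in (4) is an average of numbers
$$
A_{\nu}(c)=\ell^{\nu}\,{\rm vol}\{(u,v)\in\ZZ_{\ell}^{18} :
u_1v_1+\cdots+u_9v_9-c\in\ell^{\nu}\ZZ_{\ell}\}
$$
with $c\in\QQ_{\ell}$. We have $A_{\nu}(c)=0$ unless $c\in\ZZ_{\ell}$.

Let $\psi$ be a character of $\QQ_{\ell}$ with kernel $\ZZ_{\ell}$. If
$\xi\in\QQ_{\ell}/\ZZ_{\ell}$ has order $\ell^i$, then the integral of
$\psi(\xi uv)$ over $\ZZ_{\ell}^2$ equals $\ell^{-i}$. For $c\in\ZZ_{\ell}$ we
thus find by orthogonality of characters
$$
\begin{aligned}
A_{\nu}(c)&=\sum_{\xi\in\ell^{-\nu}\ZZ_{\ell}/\ZZ_{\ell}}
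\psi(-\xi c)\,({\rm order}\ \xi)^{-9}\\
&\leq 1+\sum_{i\geq 1}(\ell^i-\ell^{i-1})\,\ell^{-9i}
=\frac{1-\ell^{-9}}{1-\ell^{-8}}\, .
\end{aligned}
$$
This bound holds for every $\ell$, including the primes that divide $2ep$.
Therefore $\prod_{\ell}\beta_{\ell}\leq\zeta(8)/\zeta(9)<1.003$, and the result
follows.
\end{proof}

\section{Complete subvarieties of dimension $9$}

We now combine the construction with the estimate.

\begin{proof}[Proof of Theorem \ref{Thm1}]
We have $m(-1,0)=1$. If $e\geq 6000\,p^{18}$, then Proposition \ref{mean} gives
$$
\overline r_{-1,0}\leq 151/\sqrt{6000}<2\, .
$$
The number $r_{-1,0}(g)$ is even, since the vectors that it counts come in
pairs $\pm\delta$. So there is a $g$ with $r_{-1,0}(g)=0$. An isometry
$gN\cong N$ carries $h_0$ to a primitive admissible vector of square $2e$, and
Proposition \ref{family} gives (i).

For (ii) we consider the function
$$
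R(g)=r_{-1,0}(g)+\sum_{d=1}^{D}\bigl(r_{-1,d}(g)+r_{0,d}(g)\bigr)\, .
$$
For $1\leq d\leq D$ we have $0<d^2/4e<10^{-5}$, and hence
$$
m(-1,d)^{19/2}+m(0,d)^{19/2}<1.01\, .
$$
By Proposition \ref{mean} the mean of $R$ is at most
$$
151\cdot 1.01\cdot(D+1)\,\frac{p^9}{\sqrt e}\leq\frac{153}{\sqrt{25000}}<1\, .
$$
So $R(g)=0$ for some $g$. As before we obtain an admissible vector $h\in N$ and
a family over $\M$.

Suppose that a fibre contains a curve of degree at most $D$. Then it contains
an integral curve $C$ with $1\leq C\cdot h=d\leq D$. Write $C^2=2a$. The
adjunction formula gives $a\geq-1$. The Hodge index theorem gives
$4ae\leq d^2<4e$, so $a\leq 0$. The class of $C$ lies in $N^{\vee}$ and is thus
counted by $R(g)$, a contradiction.

Finally, by Saint-Donat \cite{SD}, a primitive ample class of square at least
$4$ on a K3 surface of odd characteristic is very ample unless the surface
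contains a curve of arithmetic genus $1$ and degree $1$ or $2$. This proves the
last assertion.
\end{proof}

\begin{remark}
The proof shows that the set of $g$ that give a non-admissible vector has
measure at most $76\,p^9/\sqrt e$. In this sense almost all polarizations are
admissible when $e/p^{18}$ is large.
\end{remark}

Known facts about the height stratification show that our families are as large
as possible among those of constant height.

\begin{corollary}
If $e\geq 6000\,p^{18}$, then the largest dimension of a complete subvariety of
$\F_e\otimes k$ on which the height of the formal Brauer group is constant
equals $9$.
\end{corollary}

\begin{proof}
The surfaces in the families just constructed have Picard number $22$, hence
infinite height. So the dimension $9$ occurs. The locus of infinite height has
dimension $9$, see \cite{Artin,Ogus3}. On the locus of finite height exactly
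$n$, the $(p^n-1)$th power of the Hodge bundle has a nowhere vanishing section,
see \cite{vdG-K1}. By (1) this locus contains no complete curve.
\end{proof}

\section{The Hodge class in characteristic zero}

Although the stack $\F_e$ is not proper, its smoothness suffices to transfer
the inequality (1) to characteristic zero.

\begin{proposition}\label{transfer}
If $e\geq 6000\,p^{18}$ for a prime $p\geq 5$ that does not divide $e$, then
$\lambda^9\neq 0$ in $H^{18}(\F_e(\CC),\QQ)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\overline{\QQ}_p$, with residue
field $k$, and fix an embedding $\overline{\QQ}_p\subset\CC$. Let
$Y\to\F_e\otimes\mathcal O$ be a finite \'etale cover by an algebraic space as
in Section \ref{moduli}. Pulling back the morphism $\M\to\F_e\otimes k$ from
the proof of Theorem \ref{Thm1} and taking a connected component, we obtain a
smooth projective variety $B$ of dimension $9$ with a morphism $B\to Y_k$.
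By (1) we have $\deg(\lambda^9|_B)>0$.

Fix a prime $\ell\neq p$ and let $\Lambda=\ZZ/\ell^{\nu}\ZZ$; we omit Tate
twists. The ring $\mathcal O$ is a strictly henselian valuation ring of rank
$1$ with algebraically closed field of fractions. So the inclusion $j_0$ of the
generic point of ${\rm Spec}(\mathcal O)$ satisfies $Rj_{0*}\Lambda=\Lambda$.
Since $Y$ is smooth over $\mathcal O$, the smooth base change theorem gives
$Rj_*\Lambda=\Lambda$ for the inclusion $j$ of the generic fibre of $Y$.
Together with the comparison theorem this yields ring homomorphisms
$$
H^*(Y(\CC),\Lambda)\cong H^*_{\text{\rm\'et}}(Y_{\overline{\QQ}_p},\Lambda)
\cong H^*_{\text{\rm\'et}}(Y,\Lambda)\longrightarrow
H^*_{\text{\rm\'et}}(B,\Lambda)\, . \eqno(5)
$$
They respect $\lambda$, because the Hodge bundle is defined on all of $Y$.

Suppose that $\lambda^9=0$ in $H^{18}(\F_e(\CC),\QQ)$. Then $n\lambda^9=0$ in
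$H^{18}(Y(\CC),\ZZ)$ for some positive integer $n$. By (5) the positive integer
$n\deg(\lambda^9|_B)$ is divisible by $\ell^{\nu}$ for every $\nu$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We have $6000\cdot 5^{18}<10^{17}$, so Proposition \ref{transfer} with $p=5$
settles the case where $e\geq 10^{17}$ is prime to $5$.

Now let $e\geq 10^{41}$ and let $p$ be the smallest prime $\geq 5$ that does
not divide $e$. If $p\leq 107$, then
$6000\,p^{18}\leq 6000\cdot 107^{18}<10^{41}$ and the proposition applies.

If $p\geq 109$, we use that $e$ is divisible by the product $\Pi(p)$ of the
primes $\ell$ with $5\leq\ell<p$. It suffices to show that
$\Pi(p)\geq 6000\,p^{18}$. For $p=109$ the left side exceeds $4\cdot 10^{41}$
and the right side is less than $3\cdot 10^{40}$. By \cite{Nagura} the prime
following $p$ is at most $6p/5$. Passing to it multiplies the left side by $p$
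and the right side by at most $(6/5)^{18}<27$. The inequality follows by
induction.
\end{proof}

We end with the application to symplectic topology.

\begin{corollary}
Let $e$ be as in Theorem \ref{Thm2}, let $(X,h)$ be a complex polarized K3
surface of degree $2e$, and let $\omega$ be a K\"ahler form in the class $h$.
Then the symplectic mapping class group $\pi_0\,{\rm Symp}(X,\omega)$ has
non-zero rational cohomology in each of the degrees $2,4,\ldots,18$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of isometries of $H^2(X,\ZZ)$ that fix $h$ and
preserve the orientation of the positive definite $3$-planes. It acts on the
component of the period domain of $h^{\perp}$ that contains the period of $X$.
This component is contractible, so the Hodge bundle on it defines a class
$c\in H^2(\Gamma,\QQ)$. By Donaldson \cite{Donaldson} every diffeomorphism of
$X$ preserves the orientation just mentioned. Hence there is a homomorphism
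$\pi_0\,{\rm Symp}(X,\omega)\to\Gamma$.

Let $Y^0$ be a connected finite \'etale cover of $\F_e\otimes\CC$ that is a
manifold, with a base point over $(X,h)$. The K\"ahler forms in a given class
form a convex set, so by a partition of unity $\omega$ extends to a smooth
family of K\"ahler forms in the polarization class on the fibres over $Y^0$.
By Moser's theorem the monodromy of this family factors as
$$
\pi_1(Y^0)\to\pi_0\,{\rm Symp}(X,\omega)\to\Gamma\, .
$$
The pullback of $c$ to $Y^0$ is $\lambda$. Pullback along a finite cover is
injective on rational cohomology, so $\lambda^9\neq 0$ on $Y^0$ by Theorem
\ref{Thm2}. Thus the classes $c,c^2,\ldots,c^9$ pull back to non-zero classes
on $\pi_0\,{\rm Symp}(X,\omega)$.
\end{proof}

\end{document}
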